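\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\dd{\hbox{-}}
\newcommand{\cC}{\mathcal{C}}
\newcounter{claim}
\newcommand{\claim}[1]{\par\medskip\refstepcounter{claim}\noindent(\theclaim)\ \emph{#1}\par\medskip}

\title[Two chordal graphs]{Even-hole-free graphs with no pyramid\\ are unions of two chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every (even hole, pyramid)-free graph can be partitioned into two chordal induced subgraphs. This is the pyramid-free case of a conjecture of Sivaraman. We also prove that two cops catch the robber in every connected (even hole, pyramid)-free graph.
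\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. Let $G$ be a graph. We identify a set of vertices with the subgraph it induces. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. For a vertex $v$ and a set $Y$, we put $N_Y(v)=N(v)\cap Y$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A vertex $u$ is \emph{dominated} by a vertex $w\neq u$ if $N[u]\subseteq N[w]$.

Paths are always induced. The \emph{length} of a path $P$ is its number of edges, and its \emph{interior} $P^*$ is obtained by removing its ends. A \emph{hole} is an induced cycle with at least four vertices, and it is \emph{even} if its length is even. A graph with no hole is \emph{chordal}. A \emph{chordal coloring} of $G$ colors every vertex red or blue so that no hole is monochromatic. In other words, it is a partition of $G$ into two chordal induced subgraphs.

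Chudnovsky and Seymour \cite{cs} proved that every non-null even-hole-free graph has a vertex whose neighborhood is the union of two cliques. It follows that these graphs satisfy $\chi\leq 2\omega-1$. Since chordal graphs are perfect, the following would explain the factor two in a different way.

\begin{conjecture}[Sivaraman; see \cite{abcz}]\label{conj}
Every even-hole-free graph has a chordal coloring.
\end{conjecture}

A \emph{sector wheel} consists of a hole $H$ and a vertex $w\notin H$ such that $N_H(w)$ is either all of $H$ or a path with at least three vertices. The closest earlier result is the following.

\begin{theorem}[Abrishami, Berger, Chudnovsky, Zerbib \cite{abcz}]\label{thm:abcz}
Every even-hole-free graph with no sector wheel has a chordal coloring.
\end{theorem}

We need three more configurations. A \emph{theta} consists of three paths of length at least two with the same two \emph{ends} and with disjoint, pairwise anticomplete interiors. A \emph{prism} consists of two disjoint triangles joined by three disjoint paths, with no other edges. A \emph{pyramid} consists of a triangle (the \emph{base}), a further vertex (the \emph{apex}), and three paths from the apex to the three vertices of the base, with no other edges; the paths share only the apex, and at most one of them has length one. Every theta and every prism contains an even hole, but a pyramid need not.

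Let $\cC$ be the class of graphs with no even hole and no induced pyramid. This class was studied by Chudnovsky, Thomass\'e, Trotignon and Vu\v{s}kovi\'c \cite{cttv}, and it contains graphs of clique number three and arbitrarily large treewidth \cite{layered}. It is closed under adding a vertex adjacent to all others, and under adding an adjacent twin of a vertex. Applied to a hole, either operation creates a sector wheel, so Theorem~\ref{thm:abcz} does not cover $\cC$. Our main result is the following.

\begin{theorem}\label{thm:main}
Every graph $G\in\cC$ has a chordal coloring. In fact, for every $r\in V(G)$, every chordal coloring of $N[r]$ extends to a chordal coloring of $G$.
\end{theorem}

This falls short of Conjecture~\ref{conj}, which we leave open for graphs that contain pyramids. The second statement of Theorem~\ref{thm:main} is false for such graphs. To see this, take a pyramid with apex $r$ and three paths of length two. Add an adjacent twin of each of the four vertices outside the base, and in each pair of twins color one vertex red and the other blue. All holes of this graph have length five, and $N[r]$ is chordal. However the base is colored, two of its vertices get the same color, and they lie in a monochromatic hole.

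The same method applies to the game of \emph{cops and robber}. Here the cops, and then the robber, choose vertices of a connected graph. The two sides then alternate, and in a turn each piece of one side moves along an edge or stays put. The \emph{cop number} is the least number of cops who can ensure that one of them eventually shares a vertex with the robber.

\begin{theorem}\label{thm:cops}
Every connected graph in $\cC$ has cop number at most two.
\end{theorem}

The five-cycle shows that ``two'' is best possible in both theorems. We do not know whether Theorem~\ref{thm:cops} extends to all even-hole-free graphs.

\section{Outline of the main proof}\label{sec:outline}

A \emph{cell} of a graph $G$ is a component $M$ of $G\setminus N[x]$ for some vertex $x$, which we call a \emph{witness} for $M$. Thus $x$ is complete to $N(M)$ and anticomplete to $M$. A cell is \emph{minimal} if none of its proper subsets is a cell. Every graph that is not complete has a cell, and every cell contains a minimal one.

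A \emph{crossing} of $M$ is a path between two non-adjacent vertices of $N(M)$ with interior in $M$. A crossing forms a hole with $x$. Therefore, if $G\in\cC$, then every crossing has odd length. In particular, for every $v\in M$, the neighbors of $v$ in $N(M)$ form a clique.

The work lies in the following two results.

\begin{theorem}\label{thm:holes}
Let $M$ be a minimal cell of a graph $G\in\cC$. Then every hole of $G$ that meets $M$ contains two non-adjacent vertices of $N(M)$. In particular, $M$ is chordal.
\end{theorem}

\begin{theorem}\label{thm:vertex}
Let $M$ be a minimal cell of a graph $G\in\cC$. Then some vertex of $M$ has at most one neighbor in $M$, or is dominated in $G$ by another vertex of $M$.
\end{theorem}

Let $H$ be a hole and let $w\notin H$. A \emph{gap} of $w$ in $H$ is a subpath of $H$ of length at least two whose ends are adjacent to $w$ and whose interior is anticomplete to $w$. If $N_H(w)$ is neither a clique nor all of $H$, then $w$ has a gap in $H$, and every such gap forms a hole with $w$.

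\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:holes} and~\ref{thm:vertex}]
The second statement implies the first: $N(r)$ has a chordal coloring by induction, and $r$ lies in no hole of $N[r]$. We prove the second statement by induction on $|V(G)|$. We may assume that $V(G)\neq N[r]$, and so there is a minimal cell $M$ disjoint from $N[r]$. Let $u\in M$ be as in Theorem~\ref{thm:vertex}, and extend the given coloring to a chordal coloring of $G\setminus u$.

Suppose that $u$ has at most one neighbor in $M$. The neighbors of $u$ outside $M$ form a clique, so every hole through $u$ contains a neighbor of $u$ in $M$. If there is no such neighbor, we color $u$ arbitrarily. Otherwise we give $u$ the color opposite to that of its neighbor in $M$. No hole through $u$ is then monochromatic.

Now suppose that $u$ is dominated by $w\in M$. We give $u$ the color of $w$. Assume that a hole $H$ through $u$ is monochromatic. Then $w\notin H$, and $w$ is adjacent to $u$ and to both neighbors of $u$ in $H$. By Theorem~\ref{thm:holes}, $H$ contains two non-adjacent vertices of $N(M)$, so $w$ is not complete to $H$. Hence $w$ has a gap in $H$, and this gap avoids $u$. Together with $w$, it forms a monochromatic hole in $G\setminus u$, a contradiction.
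\end{proof}

A cell of minimum size is minimal, so this proof yields a polynomial-time algorithm that finds a chordal coloring. The next proof is the retraction argument of Berarducci and Intrigila \cite{bi}.

\begin{proof}[Proof of Theorem~\ref{thm:cops} assuming Theorem~\ref{thm:holes}]
We use induction on the number of vertices, and we may assume that the graph $G$ is not complete. Let $M$ be a minimal cell with witness $x$. Define $\rho(v)=x$ for $v\in M$, and $\rho(v)=v$ otherwise. Then $\rho$ maps adjacent vertices to equal or adjacent vertices, and so $G\setminus M$ is connected. By induction, two cops playing in $G\setminus M$ can catch the image of the robber under $\rho$.

At that moment, either the robber is caught, or he is in $M$ and one cop is on $x$. This cop stays on $x$, and catches the robber if he ever leaves $M$. By Theorem~\ref{thm:holes}, $M$ is a connected chordal graph, so it has cop number one \cite{nw}. The second cop therefore walks into $M$ and catches the robber there.
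\end{proof}

Section~\ref{sec:attach} collects three facts about the way in which vertices and paths attach to a hole. Theorem~\ref{thm:holes} is proved in Section~\ref{sec:holes}, and Theorem~\ref{thm:vertex} in Section~\ref{sec:vertex}. The idea of using minimality to get rid of cutsets of the form $N[w]$ appears in the work on bisimplicial vertices \cite{achrs,cs}. More recently, Hoang \cite{hoang} used a minimal union of cells to obtain a subgraph with no proper wheel center. Our Lemma~\ref{lem:minimal} and claim~\eqref{c:connected} are versions of that step.

\section{Attaching to a hole}\label{sec:attach}

The first lemma is well known.

\begin{lemma}\label{lem:odd}
Let $H$ be a hole in an even-hole-free graph, and let $w\notin H$ have at least three neighbors in $H$. Then $|N_H(w)|$ is odd.
\end{lemma}

\begin{proof}
The neighbors of $w$ divide $H$ into $|N_H(w)|$ paths. Each of them forms a triangle or a hole with $w$, and so has odd length. Their lengths add up to $|H|$, which is odd.
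\end{proof}

\begin{lemma}\label{lem:bridge}
Let $H$ be a hole in $G\in\cC$. Let $Y=y_1\dd\cdots\dd y_k$ be a path in $G\setminus H$ with $k\geq2$ such that $Y^*$ is anticomplete to $H$. Suppose that $K=N_H(y_1)$ and $T=N_H(y_k)$ are non-empty and disjoint, and that $K$ is a clique. Then $|K|=|T|=1$, and $K$ is complete to $T$.
\end{lemma}

\begin{proof}
Note that $|H|\geq5$. Suppose that $T$ is not a clique. Then the first and last vertices of $T$ on the path $H\setminus K$ are non-adjacent. Remove from $H\cup Y$ the vertices that lie strictly between them on this path. If $|K|=1$, then what remains is a theta whose ends are $y_k$ and the vertex of $K$. If $|K|=2$, then it is a pyramid with apex $y_k$ and base $K\cup\{y_1\}$. Both are impossible, so $T$ is a clique.

If $|K|=|T|=2$, then $H\cup Y$ is a prism. If exactly one of $K,T$ has two vertices, then $H\cup Y$ is a pyramid. Hence $|K|=|T|=1$. The two vertices are adjacent, since otherwise $H\cup Y$ is a theta.
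\end{proof}

The third fact is the only deep result that we use. It is statement~3.2 of \cite{cs}, where it is derived from Theorem~4.5 of \cite{achrs}. As explained in \cite{cs}, it is not affected by the error in \cite{achrs}.

\begin{theorem}[Addario-Berry, Chudnovsky, Havet, Reed, Seymour \cite{achrs,cs}]\label{thm:wheel}
Let $G$ be even-hole-free, let $H$ be a hole in $G$, and let $w\notin H$ be such that $G\setminus N[w]$ has at most one component. Then $w$ is complete or anticomplete to $H$, or $N_H(w)$ is a path, or $w$ has exactly three neighbors in $H$ and two of them are adjacent.
\end{theorem}

In the last outcome, either $N_H(w)$ is a path or $H\cup\{w\}$ is a pyramid. So for $G\in\cC$, the conclusion is that $N_H(w)$ is empty or connected.

\section{Holes in a minimal cell}\label{sec:holes}

Throughout this section and the next, $G\in\cC$, the set $M$ is a minimal cell of $G$ with witness $x$, and $S=N(M)$. Minimality is used only through the following lemma.

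\begin{lemma}\label{lem:minimal}
For every $w\in M\cup S$, every component of $M\setminus N[w]$ has a neighbor in $S\setminus N[w]$.
\end{lemma}

\begin{proof}
Otherwise some component $D$ of $M\setminus N[w]$ satisfies $N(D)\subseteq N(w)$. Then $D$ is a cell with witness $w$. Since $N[w]$ meets $M$, we have $D\neq M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Let $F$ be the subgraph induced by $M\cup S\cup\{x\}$.

\claim{\label{c:connected}For every $w\in M$, the graph $F\setminus N[w]$ is connected. Moreover, for every hole $H$ of $F$ with $w\notin H$, the set $N_H(w)$ is empty or connected.}

The graph $F\setminus N[w]$ contains $x$, which is complete to $S\setminus N[w]$. So it is connected by Lemma~\ref{lem:minimal}. The second statement follows from Theorem~\ref{thm:wheel} applied to $F$. This proves~\eqref{c:connected}.

\claim{\label{c:pendant}Let $H$ be a hole of $F$, and let $w\in H$ be such that both of its neighbors in $H$ belong to $M$. Let $y\in F\setminus H$ satisfy $N_H(y)=\{w\}$. Then no component of $F\setminus N[w]$ contains both a neighbor of $y$ and a vertex of $H$.}

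Suppose otherwise, and let $q,q'$ be the neighbors of $w$ in $H$. Choose a shortest path $Y=y_1\dd\cdots\dd y_k$ with $y_1=y$ and $y_2,\ldots,y_k\in F\setminus N[w]$ such that $y_k$ has a neighbor in $H\setminus\{w,q,q'\}$. Then $k\geq2$, the path $Y$ is disjoint from $H$, and $Y^*$ is anticomplete to $H\setminus\{q,q'\}$. By Lemma~\ref{lem:bridge}, some vertex of $Y^*$ is adjacent to $q$ or $q'$. Let $y_i$ be the first such vertex; by symmetry, say that $y_i$ is adjacent to $q$.

There is a path from $y_1$ to $q'$ in $(Y\cup H)\setminus\{w,q\}$, and it begins with $y_1\dd\cdots\dd y_i$. Together with $w$, it forms a hole $H'$ in which the neighbors of $w$ are $y_1$ and $q'$. The vertex $q\in M$ is adjacent to $w$ and $y_i$, but not to $y_1$ or $q'$. So $N_{H'}(q)$ is disconnected, contrary to~\eqref{c:connected}. This proves~\eqref{c:pendant}.

\claim{\label{c:one}No hole consists of one vertex of $S$ and vertices of $M$.}

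Suppose that $H$ is such a hole, with $H\cap S=\{z\}$. Then $N_H(x)=\{z\}$. By Lemma~\ref{lem:minimal}, the component of $M\setminus N[z]$ that contains $H\setminus N[z]$ has a neighbor in $S\setminus N[z]$, and this vertex is adjacent to $x$. This contradicts~\eqref{c:pendant} with $w=z$ and $y=x$, and proves~\eqref{c:one}.

\claim{\label{c:zero}$M$ is chordal.}

Suppose that $H\subseteq M$ is a hole. Let $C$ be the component of $F\setminus N[H]$ that contains $x$, and let $E$ be the set of vertices of $F\setminus C$ with a neighbor in $C$. Every $e\in E$ lies outside $H$ and has a neighbor in $H$. We show that $N_H(e)$ is an edge of $H$ or all of $H$.

If $N_H(e)=\{w\}$, then $F\setminus N[w]$ is connected by~\eqref{c:connected}, and it contains both $C$ and $H\setminus N[w]$. This contradicts~\eqref{c:pendant}. Next suppose that $N_H(e)$ is neither a clique nor all of $H$. Let $H'$ be the hole formed by $e$ and one of its gaps in $H$. By~\eqref{c:one} we have $e\in M$, and so $e$ is not adjacent to $x$. Let $e\dd y\dd y'\dd\cdots$ be a path from $e$ to $x$ with interior in $C$, where possibly $y'=x$. Then $N_{H'}(y)=\{e\}$. The graph $F\setminus N[e]$ is connected by~\eqref{c:connected}, and it contains $y'$ and the interior of the gap. Again this contradicts~\eqref{c:pendant}.

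Now suppose that $e,e'\in E$ and that $N_H(e)$ and $N_H(e')$ are distinct edges of $H$. Let $L$ be a path from $e$ to $e'$ with $L^*\subseteq C$. Deleting the two edges from the odd cycle $H$ leaves two paths whose lengths have different parities. Each of them induces a cycle together with $L$, and one of these cycles is an even hole, a contradiction.

It follows that some vertex $b\in H$ is complete to $E$. Then $C$ is a component of $F\setminus N[b]$ that does not contain $H\setminus N[b]$, contrary to~\eqref{c:connected}. This proves~\eqref{c:zero}.

\claim{\label{c:two}No hole consists of two adjacent vertices of $S$ and vertices of $M$.}

Suppose otherwise. Choose a shortest such hole
\[H=t\dd m_1\dd\cdots\dd m_k\dd t'\dd t,\]
where $t,t'\in S$ and $m_1,\ldots,m_k\in M$. Then $k\geq3$ is odd. We construct two paths, one leaving $H$ near $t'$ and one leaving it near $t$, and compare their parities.

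By Lemma~\ref{lem:minimal}, the component of $M\setminus N[t]$ containing $m_2,\ldots,m_k$ has a neighbor in $S\setminus N[t]$. So there is a path $Y=y_1\dd\cdots\dd y_p$, disjoint from $H$ and anticomplete to $t$, such that $y_1\in S$, the other vertices of $Y$ are in $M$, and $y=y_p$ is the only vertex of $Y$ with a neighbor in $\{m_1,\ldots,m_k\}$. Since $N_H(x)=\{t,t'\}$, Lemma~\ref{lem:bridge} applied to $x\dd y_1\dd\cdots\dd y_p$ shows that $t'$ has a neighbor in $Y$.

Let $i$ be minimum with $y_i$ adjacent to $t'$, and let $j$ be minimum with $m_j$ adjacent to $y$. The path $t'\dd y_i\dd\cdots\dd y_1$ is an edge or a crossing, and $t\dd m_1\dd\cdots\dd m_j\dd y_p\dd\cdots\dd y_1$ is a crossing. Hence
\[i\ \text{ and }\ j+p\ \text{ are odd.}\]

Next we determine $N_H(y)$. Suppose first that $y$ is not adjacent to $t'$. We apply Lemma~\ref{lem:bridge} to the subpath of $Y$ from the last neighbor of $t'$ to $y$, and obtain $N_H(y)=\{m_k\}$.

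Suppose instead that $y$ is adjacent to $t'$, and let $l$ be maximum with $m_l$ adjacent to $y$. If $l<k$, then $t'\dd y\dd m_l\dd\cdots\dd m_k\dd t'$ is a hole. By~\eqref{c:one} we have $y\in S$, and then the choice of $H$ gives $l=1$. But now $t'\dd t\dd m_1\dd y\dd t'$ is an even hole. So $l=k$. Since $M\cup\{y\}$ is chordal by~\eqref{c:one} and~\eqref{c:zero}, we obtain $N_H(y)=\{m_j,\ldots,m_k,t'\}$. If $j<k$, then $j$ is even by Lemma~\ref{lem:odd}.

In summary, the neighbors of $y$ among $m_1,\ldots,m_k$ are $m_j,\ldots,m_k$. Moreover, either $j=k$, or $j$ is even and $y$ is adjacent to $t'$.

Exchanging the roles of $t$ and $t'$, we obtain a path $Y'=y'_1\dd\cdots\dd y'_{p'}$ anticomplete to $t'$, with $y'_1\in S$ and last vertex $y'$, together with indices $i'$ and $j'$. Here $y'_{i'}$ is the first neighbor of $t$ in $Y'$, and the neighbors of $y'$ among $m_1,\ldots,m_k$ are $m_1,\ldots,m_{j'}$. Either $j'=1$, or $j'$ is even and $y'$ is adjacent to $t$. Since $k$ is odd,
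\[i'\ \text{ and }\ j'+p'\ \text{ are odd.}\]

We have $y\neq y'$, since only $y$ is adjacent to $m_k$. Suppose that $j'\geq j$. Then $j$ and $j'$ are even, $y$ is adjacent to $t'$, and $y'$ is adjacent to $t$. As $t\dd y'\dd y\dd t'\dd t$ is not a hole, $y$ and $y'$ are non-adjacent. Their common neighbors $m_j,\ldots,m_{j'}$ therefore form a clique, and so $j'=j$. Thus in every case $j'\leq j$, and if $j'=j$, then $y$ and $y'$ are non-adjacent.

Suppose that $Y$ and $Y'$ intersect, or are joined by an edge other than $y_1y'_1$. Then $Y\cup Y'$ contains a path from $y$ to $y'$ with at most one vertex in $S$. Together with $m_{j'}\dd\cdots\dd m_j$, it forms a hole, contrary to~\eqref{c:one} and~\eqref{c:zero}. So $Y$ and $Y'$ are disjoint, and $y_1y'_1$ is the only possible edge between them.

If $y_1$ and $y'_1$ are non-adjacent, then
\[y'_1\dd\cdots\dd y'_{p'}\dd m_{j'}\dd\cdots\dd m_j\dd y_p\dd\cdots\dd y_1\]
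is a crossing of length $p'+(j-j')+p$, which is even. If they are adjacent, then
\[t'\dd y_i\dd\cdots\dd y_1\dd y'_1\dd\cdots\dd y'_{i'}\dd t\dd t'\]
is a hole of length $i+i'+2$, which is also even. Both are impossible. This proves~\eqref{c:two}.

\medskip
Finally, let $H$ be a hole of $G$ that meets $M$, and suppose that $H\cap S$ is a clique, possibly empty. Then $H\setminus S$ is connected and meets $M$, so it is contained in $M$. Since $|H\cap S|\leq2$, this contradicts one of~\eqref{c:one}, \eqref{c:zero} and~\eqref{c:two}. Theorem~\ref{thm:holes} follows.
\end{proof}

\section{Finding a removable vertex}\label{sec:vertex}

A \emph{ray} from a vertex $a\in M$ is a path from $a$ to a vertex of $S$, all of whose other vertices lie in $M$. Two rays that leave an edge in different directions cannot meet again:

\begin{lemma}\label{lem:rays}
Let $a,b\in M$ be adjacent, and let $P$ and $P'$ be rays from $a$ and $b$, respectively. Suppose that the second vertex of $P$ is not in $N[b]$, and that the second vertex of $P'$ is not in $N[a]$. Then $P$ and $P'$ are disjoint, and $ab$ is the only edge between them.
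\end{lemma}

\begin{proof}
The hypotheses imply that $b\notin P$ and $a\notin P'$. If $b$ has a neighbor in $P\setminus a$, then $P\cup\{b\}$ contains a hole through $a$ with at most one vertex in $S$, contrary to Theorem~\ref{thm:holes}. So $b$ is anticomplete to $P\setminus a$, and likewise $a$ is anticomplete to $P'\setminus b$.

Suppose that $c\in P\setminus a$ and $c'\in P'\setminus b$ are equal or adjacent. The subpath of $P$ from $a$ to $c$ and the subpath of $P'$ from $b$ to $c'$ together contain a hole through the edge $ab$. Only $c$ and $c'$ can be vertices of $S$ in this hole. This again contradicts Theorem~\ref{thm:holes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Suppose that every vertex of $M$ has at least two neighbors in $M$, and that no vertex of $M$ is dominated by another vertex of $M$. We will find a pyramid with apex $x$.

\claim{\label{c:ray}For every $v\in M$ and every neighbor $g$ of $v$, there is a ray from $v$ with second vertex $g$.}

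This is clear if $g\in S$. Otherwise $g\in M$, and since $v$ does not dominate $g$, some neighbor $h$ of $g$ lies outside $N[v]$. Either $h\in S$, or $h$ belongs to a component of $M\setminus N[v]$, which has a neighbor in $S\setminus N[v]$ by Lemma~\ref{lem:minimal}. In both cases there is a path from $g$ to $S$ with interior in $M$ that meets $N[v]$ only in $g$. This proves~\eqref{c:ray}.

\medskip
By Theorem~\ref{thm:holes}, $M$ is chordal. So by Dirac's theorem \cite{dirac}, there is $u\in M$ such that $N_M(u)$ is a clique. Choose distinct $v,v'\in N_M(u)$. Neither of them dominates $u$, so each has a non-neighbor in the clique $N_S(u)$. In fact, some $z\in N_S(u)$ is adjacent to neither $v$ nor $v'$, since otherwise these two non-neighbors form a hole of length four with $v$ and $v'$.

\claim{\label{c:private}The vertex $v$ has a neighbor outside $N[u]\cup N[v']$, and the vertex $v'$ has a neighbor outside $N[u]\cup N[v]$.}

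By symmetry, it is enough to prove the first statement, so suppose that it fails. As $v$ is dominated by neither $v'$ nor $u$, it has a neighbor $f\notin N[v']$ and a neighbor $g\notin N[u]$. Then $f$ is adjacent to $u$, and $g$ is adjacent to $v'$. Since $N_M(u)$ is a clique containing $v'$, we have $f\in S$. Since $f\dd u\dd v'\dd g\dd f$ is not a hole, $f$ and $g$ are non-adjacent. But $N_S(v)$ is a clique, and therefore $g\in M$.

By~\eqref{c:ray}, there is a ray $P$ from $v$ with second vertex $g$. Lemma~\ref{lem:rays}, applied to the edge $uv$ and the rays $u\dd z$ and $P$, shows that $P\cup\{u,z\}$ is a crossing. The same lemma, applied to the edge $vg$ and the rays $v\dd f$ and $P\setminus v$, shows that $P\cup\{f\}$ is a crossing. The lengths of these two crossings differ by one, although both are odd. This proves~\eqref{c:private}.

\medskip
By~\eqref{c:ray} and~\eqref{c:private}, there is a ray $P$ from $v$ whose second vertex is outside $N[u]\cup N[v']$, and a ray $P'$ from $v'$ whose second vertex is outside $N[u]\cup N[v]$. By Lemma~\ref{lem:rays}, the three rays $u\dd z$, $P$ and $P'$ are pairwise disjoint, and the only edges between them are those of the triangle $\{u,v,v'\}$. The vertex $x$ is adjacent to their three ends in $S$ and to none of their other vertices. So $G$ contains a pyramid with apex $x$ and base $\{u,v,v'\}$. This contradiction proves Theorem~\ref{thm:vertex}, and with it Theorem~\ref{thm:main}.
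\end{proof}

\begin{thebibliography}{9}

\bibitem{abcz}
T.~Abrishami, E.~Berger, M.~Chudnovsky and S.~Zerbib.
Graphs with no even holes and no sector wheels are the union of two chordal graphs.
\emph{European J. Combin.}, 2024.

\bibitem{achrs}
L.~Addario-Berry, M.~Chudnovsky, F.~Havet, B.~Reed and P.~Seymour.
Bisimplicial vertices in even-hole-free graphs.
\emph{J. Combin. Theory Ser. B}, 98:1119--1164, 2008.

\bibitem{bi}
A.~Berarducci and B.~Intrigila.
On the cop number of a graph.
\emph{Adv. in Appl. Math.}, 14:389--403, 1993.

\bibitem{cs}
M.~Chudnovsky and P.~Seymour.
Even-hole-free graphs still have bisimplicial vertices.
\emph{J. Combin. Theory Ser. B}, 161:331--381, 2023. Statement numbers refer to arXiv:1909.10967.

\bibitem{cttv}
M.~Chudnovsky, S.~Thomass\'e, N.~Trotignon and K.~Vu\v{s}kovi\'c.
Maximum independent sets in (pyramid, even hole)-free graphs.
arXiv:1912.11246.

\bibitem{dirac}
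G.~A.~Dirac.
On rigid circuit graphs.
\emph{Abh. Math. Sem. Univ. Hamburg}, 25:71--76, 1961.

\bibitem{hoang}
D.~A.~Hoang.
Maximum independent set in even-hole-free graphs in polynomial time.
arXiv:2612.42143.

\bibitem{nw}
R.~Nowakowski and P.~Winkler.
Vertex-to-vertex pursuit in a graph.
\emph{Discrete Math.}, 43:235--239, 1983.

\bibitem{layered}
N.~L.~D.~Sintiari and N.~Trotignon.
(Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels.
\emph{J. Graph Theory}, 97:475--509, 2021.

\end{thebibliography}

\end{document}
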